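\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Reverse isoperimetric inequalities without symmetry]{Reverse Isoperimetric Inequalities for Gaussian Measure and Dual Quermassintegrals without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{52A40, 60E15}
\keywords{Convex body, simplex, Gaussian measure, dual quermassintegrals, John's position, reverse isoperimetric inequality.}

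\begin{abstract}
In all sufficiently high dimensions, the regular simplex is shown to maximize the Gaussian measure of every dilate among all convex bodies in John's position. This is the non-symmetric form of an inequality of Schechtman and Schmuckenschl\"ager. It follows that the simplex maximizes the normalized dual quermassintegrals of every index $q\le n$. For $-1\le q\le n$ the same conclusion holds in every dimension, which answers a problem of Sadovsky and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

The dual quermassintegrals of Lutwak \cite{Lut} measure a convex body by the average size of its central sections. Let $K\subset\R^n$, $n\ge2$, be a convex body with the origin in its interior, and let $\rho_K(x)=\sup\{\lambda\ge0:\lambda x\in K\}$. For $q\in\R$, the $q$-th dual quermassintegral and its normalization are
\[
\wt V_q(K)=\frac1n\int_{\mathbb S^{n-1}}\rho_K^q(u)\,du,\qquad
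\bar V_q(K)=\Big(\frac{\wt V_q(K)}{\Vol(B_2^n)}\Big)^{\frac1q},
\]
where $\bar V_0$ is defined by continuity. For $q>0$ one has $\wt V_q(K)=\frac qn\int_K|x|^{q-n}dx$.

The body $K$ is in John's position if its inscribed ellipsoid of maximal volume is $B_2^n$. Let $T$ be a regular simplex circumscribed about $B_2^n$. Ball \cite{Ball89,Ball91} proved that, in this position, $T$ has the largest volume among all convex bodies and the cube $B_\infty^n$ has the largest volume among the origin-symmetric ones. Barthe \cite{BarInv} showed that there are no other extremizers.

For the cube much more is known. Schechtman and Schmuckenschl\"ager \cite{SS} proved that $\gamma_n(tK)\le\gamma_n(tB_\infty^n)$ for every $t>0$, where $K$ is origin-symmetric and in John's position, and $\gamma_n$ is the standard Gaussian measure. From this, Sadovsky and Zhang \cite{SZ} deduced that the cube maximizes $\bar V_q$ for all $q\le n$. They posed the problem of removing the symmetry assumption, and expected the simplex to be extremal.

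For the simplex, the Gaussian inequality has been available only after averaging over $t$. The reason is that the Brascamp--Lieb inequality is sharp for the cone over $T$, and not for a single section of that cone. The averaged inequality suffices for the mean width theorems of Barthe \cite{BarMW} and Schmuckenschl\"ager \cite{Sch}. Our main result removes the averaging in high dimensions.

\begin{thm}\label{thm:gauss}
There is an absolute constant $n_0$ with the following property. If $n\ge n_0$ and $K\subset\R^n$ is a convex body in John's position, then
\begin{equation}\label{eq:gauss}
\gamma_n(tK)\le\gamma_n(tT)\qquad\text{for every }t>0.
\end{equation}
Equality holds for some $t>0$ if and only if $K$ is a rotation of $T$.
\end{thm}

Thus the gauge of $K$, evaluated at a Gaussian vector, stochastically dominates the gauge of $T$. Since $n_0$ does not depend on $t$, the simplex also maximizes every scale mixture of Gaussian measures. Examples are the measures with densities $e^{-|x|^p}$, $0<p\le2$, and $(1+|x|^2)^{-p}$, $p>0$. Ball's inequality is the limit $t\to0$. We have not computed $n_0$, and our proof does not cover small dimensions.

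The next theorem concerns the problem of Sadovsky and Zhang.

\begin{thm}\label{thm:dual}
Let $K\subset\R^n$ be a convex body in John's position. Suppose that $-1\le q\le n$, or that $n\ge n_0$ and $q\le n$. Then
\begin{equation}\label{eq:dual}
\bar V_q(K)\le\bar V_q(T),
\end{equation}
with equality if and only if $K$ is a rotation of $T$.
\end{thm}

The case $q=n$ is the theorem of Ball and Barthe, and the case $q=-1$ is Schmuckenschl\"ager's. The range between them follows from the averaged inequality by a short Laplace transform argument. The range $q<-1$ uses Theorem \ref{thm:gauss}.

It is also asked in \cite{SZ} whether the cube remains extremal for $q>n$. We give a partial answer, valid in every dimension.

\begin{thm}\label{thm:cube}
Let $K\subset\R^n$ be an origin-symmetric convex body in John's position, and let $n<q\le n+2$. Then $\wt V_q(K)\le\wt V_q(B_\infty^n)$, with equality if and only if $K$ is a rotation of $B_\infty^n$.
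\end{thm}

We build on Ball's cone construction, on Barthe's transportation proof of the Brascamp--Lieb inequality \cite{BarInv} (see also Lutwak--Yang--Zhang \cite{LYZ}), and on the truncated Gaussian densities of \cite{BarMW,Sch}. B\"or\"oczky--Hug \cite{BH} and B\"or\"oczky--Fodor--Hug \cite{BFH} obtained stability estimates from the same transportation argument. In the opposite direction, Mulgund proved that $T$ minimizes Gaussian measure among simplices containing $B_2^n$, first in an averaged form \cite{Mul1} and then for each dilate \cite{Mul2}. We do not use those results.

To prove Theorem \ref{thm:gauss}, we write the Gaussian measure of one section as an integral over the whole cone against a slowly varying weight. We then show that the transportation gains more than the change in this weight can cost. This argument leaves out very large $t$, and bodies whose contact points are extremely close to those of a simplex. These two cases are treated directly.

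Section \ref{sec:dual} contains the arguments that work in all dimensions, and Section \ref{sec:gauss} contains the proof of Theorem \ref{thm:gauss}.

\section{Reverse isoperimetric inequalities for dual quermassintegrals}\label{sec:dual}

We first fix notation. The letters $c,C$ denote positive absolute constants that may change from line to line. We write $\zeta$ for a standard normal variable, and $\varphi,\Phi$ for its density and distribution function.

Let $K$ be in John's position. By John's theorem \cite{John}, there are finitely many unit vectors $u_i$ and numbers $c_i>0$ such that
\[
\sum c_iu_i=0,\qquad\sum c_i\,u_i\otimes u_i=\Id,\qquad K\subset Z:=\{x:\ip x{u_i}\le1\text{ for all }i\}.
\]
Put $N=n+1$. Write the points of $\R^N$ as $y=x+se$, where $x\in\R^n=e^\perp$ and $|e|^2=N$. Following Ball, set
\[
v_i=\frac eN-\sqrt{\frac nN}\,u_i,\qquad d_i=\frac Nn\,c_i,\qquad
\cC=\{y:\ip y{v_i}\ge0\text{ for all }i\}.
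\]
The $v_i$ are unit vectors, and
\[
\sum d_i\,v_i\otimes v_i=\Id,\qquad\sum d_iv_i=e,\qquad\ip{v_i}e=1,\qquad\sum d_i=N.
\]
In particular,
\begin{equation}\label{eq:radius}
|y|\le\sum d_i\ip y{v_i}=Ns\qquad\text{for }y=x+se\in\cC.
\end{equation}

Call an orthonormal basis $e_1,\dots,e_N$ \emph{adapted} if $\sum e_k=e$. Its positive orthant $\cO$ is the cone obtained in this way from a rotation of $T$. For a cone $\cD$, put $p_\cD(s)=\gamma_n\{x:x+se\in\cD\}$. Then
\[
p_\cC(s)=\gamma_n\big(s\sqrt{N/n}\,Z\big),\qquad p_\cO(s)=\gamma_n\big(s\sqrt{N/n}\,T\big).
\]
Let $\kappa_{ij}=\ip{v_i}{v_j}$, so that $\sum d_id_j\kappa_{ij}=\sum d_id_j\kappa_{ij}^2=N$, and define
\[
\delta=\sum_{i,j}d_id_j\,\kappa_{ij}^2(1-\kappa_{ij}).
\]
If $\delta=0$, the distinct $v_i$ form an adapted basis. Then $Z$ is a rotation of $T$ containing $K$, and Theorems \ref{thm:gauss} and \ref{thm:dual} are immediate. It therefore suffices to prove strict inequalities for $Z$ when $\delta>0$.

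Sequences $a=(a_i)$ carry the Euclidean norm $\|a\|^2=\sum d_ia_i^2$, and functions are applied to them coordinatewise. The map $y\mapsto(\ip y{v_i})_i$ is an isometry of $\R^N$ onto a subspace $\cE$. The squared distance from $a$ to $\cE$ is
\[
Q(a)=\|a\|^2-\Big|\sum d_ia_iv_i\Big|^2.
\]
Let $G$ be a standard Gaussian vector in $\R^N$, and let $g=(\ip G{v_i})_i$.

\begin{lem}\label{lem:hermite}
If $\phi\in C^1(\R)$ and $\phi'$ has polynomial growth, then
\[
\frac\delta2\,\Var\frac{\phi(\zeta)+\phi(-\zeta)}2\le\E\,Q(\phi(g))\le\delta\,\Var\phi'(\zeta).
\]
\end{lem}

\begin{proof}
Let $\phi_l$ be the coefficients of $\phi$ in the orthonormal Hermite basis. Then
\[
\E\,Q(\phi(g))=\sum_{l\ge0}\phi_l^2\Big(N-\sum_{i,j}d_id_j\kappa_{ij}^{l+1}\Big)
=\sum_{l\ge2}\phi_l^2\sum_{i,j}d_id_j\kappa_{ij}^2(1-\kappa_{ij}^{l-1}).
\]
For $|\kappa|\le1$ we have $0\le1-\kappa^{l-1}\le l(1-\kappa)$. If $l$ is even, we also have $1-\kappa^{l-1}\ge(1-\kappa)/2$. Both bounds follow.
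\end{proof}

Put $\lambda=\varphi/\Phi$ and $m(a)=a+\lambda(a)$, so that $\lambda'=-\lambda m$. The function $m$ is positive and increasing, and $\lambda$ is decreasing and convex \cite{Sam}. For $b\in\R$, the probability density
\[
f(a)=\varphi(a-b)/\Phi(b),\qquad a>0,
\]
has mean $\mu=m(b)$, second moment $1+b\mu$, and variance $\beta=1+\lambda'(b)<1$. Let $S:\R\to(0,\infty)$ be the increasing map for which $S(\zeta)$ has density $f$. With $w=b-S(a)$ we have $\Phi(w)=\Phi(b)\Phi(-a)$. Hence $w<\min(b,-a)$, and
\begin{equation}\label{eq:S}
0<S'(a)=\frac{\lambda(-a)}{\lambda(w)}<1,\qquad S''(a)=S'(a)\big(m(-a)-m(w)S'(a)\big)>0.
\end{equation}
Define
\[
X=Q(S(g)),\qquad\nu=\Var\frac{S(\zeta)+S(-\zeta)}2.
\]
Since $S$ is strictly convex, $\nu>0$. Lemma \ref{lem:hermite} gives
\begin{equation}\label{eq:EX}
\E X\ge\nu\delta/2.
\end{equation}
Finally, let $\pi_b$ be the measure on $\R^N$ with density $\Phi(b)^{-N}(2\pi)^{-N/2}e^{-|y-be|^2/2}$. Its restriction to $\cO$ is the law of $\sum S(G_k)e_k$, where $G_k=\ip G{e_k}$.

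The next lemma is Barthe's argument with one remainder term retained. It uses the Ball--Barthe inequality $\det(\sum d_ia_i\,v_i\otimes v_i)\ge\prod a_i^{d_i}$ for $a_i>0$; see \cite{BarInv,LYZ}.

\begin{lem}\label{lem:transport}
There are an open set $U\subset\R^N$ and, for $G\in U$, a point $Y\in\cC$ and a sequence $r\perp\cE$ such that
\[
\ip Y{v_i}=S(g_i+r_i),\qquad\|r\|^2\ge X,
\]
and such that every Borel function $H\ge0$ satisfies
\[
\int_\cC H\,d\pi_b\le\E\big[H(Y)\,e^{-\|r\|^2/2}\,\mathbf 1_{G\in U}\big].
\]
\end{lem}

\begin{proof}
For $y$ in the interior of $\cC$, put $y_i=\ip y{v_i}$ and $\Theta(y)=\sum d_iS^{-1}(y_i)v_i$. The derivative of $\Theta$ is positive definite, so $\Theta$ is a diffeomorphism onto an open set $U$. If $G=\Theta(y)$, put $Y=y$. Then $g$ is the orthogonal projection of $(S^{-1}(y_i))_i$ onto $\cE$, and we let $r$ be the orthogonal component. The density of $\pi_b$ at $y$ equals
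\[
\prod f(y_i)^{d_i}=(2\pi)^{-N/2}e^{-(|\Theta(y)|^2+\|r\|^2)/2}\prod (S^{-1})'(y_i)^{d_i}.
\]
The last product is at most $\det D\Theta(y)$, so a change of variables gives the integral inequality. Since $S(g+r)\in\cE$ and $S$ is $1$-Lipschitz, $X\le\|S(g)-S(g+r)\|^2\le\|r\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
By \cite{Ball91,BarInv} we may assume that $q<n$. Let $\delta>0$ and $D=p_\cO-p_\cC$. Then $D(s)=O(s^n)$ at zero and $D$ has Gaussian decay at infinity, which justifies the uses of Fubini's theorem below. For $q\ne0$,
\[
\frac1q\int_{\R^n}(\rho_T^q-\rho_Z^q)\,d\gamma_n=\int_0^\infty\big(\gamma_n(tT)-\gamma_n(tZ)\big)\,t^{-q-1}dt.
\]
For $q=0$ the same holds with $\int\log(\rho_T/\rho_Z)\,d\gamma_n$ on the left. By polar coordinates, $\bar V_q(Z)<\bar V_q(T)$ is therefore equivalent to
\begin{equation}\label{eq:mellin}
\int_0^\infty D(s)\,s^{-q-1}ds>0.
\end{equation}
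For $n\ge n_0$ we prove in Section \ref{sec:gauss} that $D>0$, which gives \eqref{eq:mellin} for all $q<n$.

In any dimension, Lemma \ref{lem:transport} and \eqref{eq:EX} give $\pi_b(\cC)\le\E e^{-X/2}<1=\pi_b(\cO)$. This is the averaged inequality
\[
\int_0^\infty D(s)\,e^{-N(s-b)^2/2}ds>0,\qquad b\in\R.
\]
Multiplying by $e^{-ab}$ and integrating over $b\in\R$, we get $\int_0^\infty D(s)e^{-as}ds>0$ for $a\ge0$. The case $a=0$ is \eqref{eq:mellin} for $q=-1$. For $-1<q<n$, integrate against $a^q\,da$ over $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Let $M_K(a)=\int_Ke^{-a|x|^2}dx$ for $a\ge0$. Under the probability measure on $K$ with density proportional to $e^{-a|x|^2}$, the variable $\ip x{u_i}$ has a density $e^{-as^2}h_i(s)$ supported in $[-1,1]$. Here $h_i$ is even, and log-concave by Pr\'ekopa's theorem, so it is non-increasing in $|s|$. Since $|x|^2=\sum c_i\ip x{u_i}^2$, Chebyshev's integral inequality gives
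\[
-\frac{M_K'(a)}{M_K(a)}\le n\,\frac{\int_0^1s^2e^{-as^2}ds}{\int_0^1e^{-as^2}ds}=-\frac{M_{B_\infty^n}'(a)}{M_{B_\infty^n}(a)}.
\]
Hence $1-M_K(a)/M_K(0)\le1-M_{B_\infty^n}(a)/M_{B_\infty^n}(0)$. For $0<p<2$, the integral $\int_0^\infty(1-e^{-a|x|^2})a^{-1-p/2}da$ is a positive multiple of $|x|^p$. Taking $p=q-n$, we obtain
\[
\wt V_q(K)\le2^{-n}\Vol(K)\,\wt V_q(B_\infty^n)
\]
for $n<q<n+2$, and for $q=n+2$ by continuity. Now apply Ball's inequality $\Vol(K)\le2^n$ and its equality condition.
\end{proof}

\section{Reverse isoperimetric inequality for Gaussian measure}\label{sec:gauss}

Throughout this section $\delta>0$, and $N$ exceeds a sufficiently large absolute constant. We start with two geometric consequences of the definition of $\delta$.

\begin{lem}\label{lem:basis}
There is an adapted basis for which the numbers $d_{ik}=d_i\ip{v_i}{e_k}^2$ satisfy
\[
\sum_kd_{ik}=d_i,\qquad\sum_id_{ik}=1,\qquad\eta:=\sum_{i,k}d_{ik}|v_i-e_k|^2\le C\delta.
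\]
\end{lem}

\begin{proof}
The two identities hold for every orthonormal basis. For a unit vector $w$, put $h(w)=(\sum_id_i\ip{v_i}w^2|v_i-w|^2)^{1/2}$, so that $\eta=\sum h(e_k)^2$. The identity
\[
\ip vw(v-w)-\ip v{w'}(v-w')=\ip v{w-w'}(v-w)-\ip v{w'}(w-w')
\]
shows that $h$ is $3$-Lipschitz.

Choose a set $J$ of $N$ indices with probability $\det(v_j)_{j\in J}^2\prod_{j\in J}d_j$. By the Cauchy--Binet formula, these numbers sum to one, $\PP(i\in J)=d_i$, and $\PP(i,j\in J)=d_id_j(1-\kappa_{ij}^2)$ for $i\ne j$. Taking expectations shows that some $J$ satisfies
\[
\sum_{j\in J}h(v_j)^2+\sum_{i,j\in J,\ i\ne j}\kappa_{ij}^2\le4\delta.
\]
Let $M$ be the matrix with columns $v_j$, $j\in J$, and let $P$ be the orthogonal factor in its polar decomposition. Then $\|M-P\|_{HS}\le\|M^{\mathsf T}M-\Id\|_{HS}\le2\sqrt\delta$.

The sum $\bar e$ of the columns of $P$ satisfies $P^{\mathsf T}\bar e=M^{\mathsf T}e$, so $|e-\bar e|\le2\sqrt{\delta N}$. The planar rotation taking $\bar e$ to $e$ is thus within $3\sqrt\delta$ of $\Id$ in the Hilbert--Schmidt norm. Applying it to the columns of $P$ gives an adapted basis with $\sqrt\eta\le2\sqrt\delta+15\sqrt\delta$.
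\end{proof}

When $\delta$ is small, $Z$ protrudes from a regular simplex by an amount of order $\delta$, while one of its normals is displaced by an amount of order $\sqrt\delta$.

\begin{lem}\label{lem:near}
If $\delta\le c$, there is an adapted basis $(e_k')$, with corresponding regular simplex $T'$, such that $Z\subset(1+CN\delta)T'$. Moreover, some $v_i$ is at distance at least $\varepsilon:=\sqrt\delta/(3N)$ from every $e_k'$.
\end{lem}

\begin{proof}
With the notation of Lemma \ref{lem:basis}, put $\bar v_k=\sum_id_{ik}v_i$ and
\[
E=\sum_{i,k}d_{ik}(v_i-\bar v_k)\otimes(v_i-\bar v_k)=\Id-\sum_k\bar v_k\otimes\bar v_k.
\]
Then $E$ is positive semidefinite, $Ee=0$, and $\operatorname{tr}E\le\eta<1$. Hence the vectors $e_k'=(\Id-E)^{-1/2}\bar v_k$ form an adapted basis, and $|e_k'-\bar v_k|\le\eta$. For $y=x+se\in\cC$ we have $\ip y{\bar v_k}\ge0$, so $\ip y{e_k'}\ge-\eta Ns$ by \eqref{eq:radius}. This says that $Z\subset(1+N\eta)T'$.

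Suppose that every $v_i$ is within $\varepsilon$ of some $e_k'$. Then each pair satisfies $|\kappa_{ij}|\le2\varepsilon$ or $1-\kappa_{ij}\le2\varepsilon^2$. This gives $\delta\le8N^2\varepsilon^2<\delta$, a contradiction.
\end{proof}

Next we need estimates on $S$ that are uniform in $b$. Put $\sigma=\min(\mu,1)$ and
\[
\psi=(\psi_1,\psi_2)=\Big(\frac{S-\mu}\sigma,\ \frac{(S-\mu)^2-\beta}{\sigma^2}\Big),
\]
so that $\E\psi(\zeta)=0$. Note that $\mu$ is comparable to $1/|b|$ for $b\le-1$, and to $1+|b|$ for $b\ge-1$.

\begin{lem}\label{lem:1d}
The following statements hold for all $b\in\R$.
\begin{enumerate}
\item[(a)] $c\sigma^2\le\beta\le C\sigma^2$ and $\nu\ge c\sigma^2e^{-\mu^2}$.
\item[(b)] $|\psi''|\le C(1+\mu^2)/\sigma^2$ and $|\psi'(a)|\le C(1+|a|)^3$. If $\mu\ge1$, then $|\psi'(a)|\le C(1+|a|)$.
\item[(c)] There is a function $\wt\psi$, differing from $\psi$ by a polynomial of degree at most two, such that $\Psi(a)=(1+|a|)|\wt\psi'(a)|+|\wt\psi''(a)|$ satisfies
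\[
\E\big(\Psi(\zeta)+\Psi(\zeta)^2\big)\le C(1+\mu)^C\,\nu/\sigma^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:S}, $S''(a)\le m(-a)\min(1,\lambda(-a)/\lambda(b))$. This is at most $\mu$: use the monotonicity of $m$ when $-a\le b$, and the convexity of $\lambda$ when $-a\ge b$. The median $S(0)$ is at most $2\mu$, so $S(a)\le2\mu+a_+$. Also $a\,m(-a)<1$ for $a>0$, because the second moment of $f$ is positive for every $b$. Thus $SS''\le2\mu^2+1$, and the bound on $\psi''$ follows. The last assertion of (b) follows from $|S(a)-\mu|\le|a|+1$. For the rest, fix a large absolute constant $b_0$.

Let $b\le b_0$. Then $\mu\le C\sigma$ and $\mu\lambda(b)=-\lambda'(b)\ge c$. Hence
\[
S'(a)\le C\mu(1+|a|),\qquad S(a)\le C\mu(1+a^2),\qquad S''\le\mu,
\]
which gives (b). As $b\to-\infty$, the law of $S(\zeta)/\mu$ tends to the exponential law, so $S/\mu$ tends pointwise to the strictly convex function $-\log\Phi(-a)$. By dominated convergence and continuity in $b$, the ratios $\beta/\mu^2$ and $\nu/\mu^2$ lie between two positive constants on $(-\infty,b_0]$. This proves (a), and (c) with $\wt\psi=\psi$.

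Let $b\ge b_0$. Then $\sigma=1$, $b\le\mu\le b+1$ and $\beta\ge c$. The function $R(a)=S(a)-a-b$ satisfies
\[
(-a-b)_+<R(a)\le C+|a|,\quad-1<R'<0,\quad0<R''\le\mu,\quad\E R(\zeta)=\lambda(b).
\]
Gaussian integration by parts gives $\E|R'|=-\E\zeta R$ and $\E R''=\E(\zeta^2-1)R$. Splitting each expectation at $|\zeta|=2b$, we obtain for every fixed $k$
\[
\E(b+|\zeta|)^k(R+|R'|+R'')(\zeta)\le C_kb^{k+2}\lambda(b).
\]
Take $\wt\psi(a)=\big(R(a),\ 2(a-\lambda(b))R(a)+R(a)^2\big)$. Then $\E(\Psi+\Psi^2)\le Cb^C\lambda(b)$. On the other hand, if $b_0$ is large,
\[
\nu=\Var\frac{R(\zeta)+R(-\zeta)}2\ge\frac14\E(\zeta-b)_+^2-\lambda(b)^2\ge cb^{-3}\lambda(b).
\]
This proves (a) and (c).
\end{proof}

Given an adapted basis, define centered random vectors in $\R^2$ by
\[
A=\frac1{\sqrt N}\sum_id_i\psi(g_i),\qquad B=\frac1{\sqrt N}\sum_k\psi(G_k).
\]
As a function of $G$, the vector $A$ satisfies $|\nabla A|^2\le\frac1N\sum d_i|\psi'(g_i)|^2$. If $\mu\ge1$, this is at most $C(1+|G|^2/N)$. The Gaussian inequality $\|A\|_{L^k}\le C\sqrt k\,\|\nabla A\|_{L^k}$, valid for $k\ge2$ \cite{Pis}, now gives
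\begin{equation}\label{eq:moments}
\|A\|_{L^k}\le Ck^2,\qquad\text{and}\qquad\|A\|_{L^k}\le C\sqrt k\quad\text{if }\mu\ge1,\ k\le N.
\end{equation}
In particular,
\begin{equation}\label{eq:tail}
\PP(|A|>a)\le Ce^{-c\sqrt a}.
\end{equation}
The same bounds hold for $B$.

We now construct the weight that selects one section of a cone. For $z\ge0$, put
\[
F(z)=\int_0^\infty s^ne^{-s^2z/2-N(s-b)^2/2}ds.
\]
Let $z_0=N\beta/\mu^2$, and define $\tau>0$ and $\Lambda$ by
\[
\tau^2=-\frac{2F'(z_0)}{F(z_0)},\qquad\Lambda(z)=\log\frac{F(z)}{F(z_0)}+\frac{\tau^2}2(z-z_0).
\]
The function $\Lambda$ is convex and $\Lambda(z_0)=\Lambda'(z_0)=0$, so $\Lambda\ge0$. For a cone $\cD\subset\{s\ge0\}$, put
\[
I(\cD)=\int_\cD e^{-\Lambda(|x|^2/s^2)}\,d\pi_b.
\]

\begin{lem}\label{lem:weight}
The quantity $I(\cD)$ equals $p_\cD(\tau)$ times a positive factor independent of $\cD$. Moreover, $\Lambda''\le C\mu^2\sigma^2/N$, and every $\tau\in(0,\log N]$ arises from some $b\le2\log N$.
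\end{lem}

\begin{proof}
Substitute $x=sw$ and integrate in $s$. Up to constant factors, $I(\cD)$ becomes the integral of $e^{-\Lambda(|w|^2)}F(|w|^2)$, that is, of $e^{-\tau^2|w|^2/2}$, over $\{w:w+e\in\cD\}$. This proves the first claim.

Let $\E_z$ refer to the probability density proportional to the integrand of $F(z)$. Integration by parts gives
\[
(N+z)\E_zs^2=N+Nb\,\E_zs,\qquad(N+z)\E_zs\ge Nb.
\]
The identity implies $\E_zs\le1/|b|$ for $b\le-1$, and $\E_zs\le1+|b|$ in general. Thus $\E_zs\le C\mu$. By log-concavity, $\E_zs^2\le C\mu^2$ and $\E_zs^4\le C\mu^4$. For a density $e^{-V}$ with $V''>0$, the Brascamp--Lieb variance inequality \cite{BL} states that $\Var h\le\E(h'^2/V'')$. Hence
\[
\Lambda''(z)=\frac14\Var_z(s^2)\le\E_z\frac{s^2}{ns^{-2}+N}\le\frac{C\mu^2\sigma^2}N.
\]
Finally, $\tau^2=\E_{z_0}s^2$ is continuous in $b$ and tends to zero as $b\to-\infty$. For $b\ge1$ we have $z_0\le N$, and so $\tau\ge\E_{z_0}s\ge b/2$.
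\end{proof}

In the next two lemmas we assume $b\le2\log N$, so that $\mu\le3\log N$. For $y=x+se$, put
\[
\xi(y)=\Big(\frac{\sqrt N(s-\mu)}\sigma,\ \frac{|y-\mu e|^2-N\beta}{\sigma^2\sqrt N}\Big).
\]
With $Y$ and $r$ as in Lemma \ref{lem:transport}, we have
\begin{equation}\label{eq:xi}
\xi(Y)=\frac1{\sqrt N}\sum d_i\psi(g_i+r_i),\qquad\xi\Big(\sum S(G_k)e_k\Big)=B.
\end{equation}
The weight depends only on $\xi$, since
\[
\frac{|x|^2}{s^2}=z(\xi):=\frac{N\beta+\sigma^2\sqrt N\,\xi_2-\sigma^2\xi_1^2}{(\mu+\sigma\xi_1/\sqrt N)^2}.
\]
Write $L(\xi)=\Lambda(z(\xi))$, and note that $z(0)=z_0$. On the disc $|\xi|\le2N^{1/10}$ we have $z>0$, $|\nabla z|\le C\sqrt N\sigma^2/\mu^2$ and $|\nabla^2z|\le C\sigma^2/\mu^2$. By Lemma \ref{lem:weight}, on this disc
\begin{equation}\label{eq:L}
0\le L\le C\theta|\xi|^2,\quad|\nabla L|\le C\theta|\xi|,\quad|\nabla^2L|\le C\theta,\qquad\theta:=\min(\mu^4,\mu^{-2}).
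\end{equation}
Observe that $\theta\le\sigma^4$ and $\theta(1+\mu)^2\le4$. In particular,
\begin{equation}\label{eq:IO}
c\le I(\cO)=\E e^{-L(B)}\le1.
\end{equation}

The following lemma is the main step.

\begin{lem}\label{lem:main}
If $b\le2\log N$ and $\delta\ge e^{-N^{1/21}}$, then $I(\cC)<I(\cO)$.
\end{lem}

\begin{proof}
Use the basis of Lemma \ref{lem:basis}. The function $\sqrt X$ is $1$-Lipschitz in $G$, so the Gaussian Poincar\'e inequality gives $\Var X\le4\E X$. By Lemma \ref{lem:transport} and Chebyshev's inequality,
\[
I(\cC)\le\E e^{-X/2}\le e^{-\E X/4}+16/\E X.
\]
In view of \eqref{eq:IO}, we may therefore assume that $\E X\le C$.

Fix a smooth function $0\le\chi\le1$ on $\R^2$ that equals $1$ on the unit disc and is supported in the open disc of radius $2$. Put $\omega(\xi)=\exp(-\chi(N^{-1/10}\xi)L(\xi))$, extended by $1$. By \eqref{eq:L},
\begin{equation}\label{eq:omega}
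|\nabla\omega|\le C\sigma^4N^{1/10},\qquad|\nabla^2\omega|+(1-\omega)\le C\sigma^4N^{1/5}.
\end{equation}
On $\cO$ we have $z\le N^2$ by \eqref{eq:radius}. Lemma \ref{lem:weight} then gives $1-e^{-L(B)}\le C\sigma^4N^3$, a bound that is trivial when $\sigma=1$. Hence, by \eqref{eq:tail},
\begin{equation}\label{eq:step0}
\E\omega(B)\le I(\cO)+\sigma^2e^{-cN^{1/20}}.
\end{equation}

\emph{Step 1: the effect of $r$ on the weight.}
Let $W=Q(\psi_1'(g))+Q(\psi_2'(g))$. Since $r\perp\cE$, we have $|\sum d_i\psi'(g_i)r_i|\le\sqrt W\|r\|$. By \eqref{eq:xi}, Taylor's formula and Lemma \ref{lem:1d}(b),
\[
|\xi(Y)-A|\le N^{-1/2}\big(\sqrt W\|r\|+C(1+\mu^2)\sigma^{-2}\|r\|^2\big).
\]
Suppose that $|A|\le N^{1/10}$. Then
\[
L(\xi(Y))\ge L(A)-C\sigma^4N^{1/10}|\xi(Y)-A|.
\]
Indeed, if $|\xi(Y)-A|\le N^{1/10}$ this follows from the gradient bound in \eqref{eq:L}. Otherwise it follows from $L(\xi(Y))\ge0$ and the bound on $L(A)$. Since $\mu\le3\log N$, the last two displays give
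\[
L(\xi(Y))\ge L(A)-\tfrac14\|r\|^2-C\sigma^2N^{-4/5}W.
\]
Now use $\|r\|^2\ge X$ and the inequality $\min(1,ae^w)\le a+w$ for $a,w\ge0$. We find that
\[
e^{-L(\xi(Y))-\|r\|^2/2}\le\omega(A)e^{-X/4}+C\sigma^2N^{-4/5}W.
\]
When $|A|>N^{1/10}$, we bound the left side by $1\le\omega(A)+C\sigma^4N^{1/5}$ instead.

Let $\cA$ be the event $|A|\le C_1(1+\mu)$, where $C_1$ is an absolute constant chosen in Step 2. On $\cA$ we have $|A|\le N^{1/10}$, and $\omega(A)\ge c$ by \eqref{eq:L}. Lemmas \ref{lem:hermite} and \ref{lem:1d}(c) give $\sigma^2\E W\le C(1+\mu)^C\nu\delta$. Therefore Lemma \ref{lem:transport} and \eqref{eq:tail} yield
\begin{equation}\label{eq:step1}
I(\cC)\le\E\omega(A)-c\,\E\big[\min(1,X)\mathbf 1_\cA\big]+N^{-1/3}\nu\delta+\sigma^2e^{-cN^{1/20}}.
\end{equation}

\emph{Step 2: the gain occurs where the weight is not small.}
Let $\hat Y=\sum S(G_k)e_k$. Comparing $S(g)$ with the element $(\ip{\hat Y}{v_i})_i$ of $\cE$, and using $\ip e{v_i-e_k}=0$, we get
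\[
X\le\sum_{i,k}d_{ik}\big(S(g_i)-S(G_k)-\ip{\hat Y-\mu e}{v_i-e_k}\big)^2.
\]
By Lemma \ref{lem:1d}(b), $S(g_i)-S(G_k)$ has $L^4$ norm at most $C\sigma|v_i-e_k|$. The inner product satisfies the same bound, as it is a sum of independent centered variables. Hence $\|X\|_{L^2}\le C\sigma^2\eta\le C\sigma^2\delta$.

Apply \eqref{eq:moments} with $k=2\max(1,\mu^2)$. If $C_1$ is large, then $e^{2\mu^2}\PP(\cA^c)$ is smaller than any prescribed absolute constant. By Lemma \ref{lem:1d}(a) and \eqref{eq:EX}, we can thus fix $C_1$ so that
\[
\E[X\mathbf 1_{\cA^c}]\le C\sigma^2\delta\,\PP(\cA^c)^{1/2}\le\nu\delta/4\le\E X/2.
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:step2}
\E\big[\min(1,X)\mathbf 1_\cA\big]\ge\frac{(\E[X\mathbf 1_\cA])^2}{\E[X(1+X)]}\ge\frac{\E X}{4(5+\E X)}\ge c\nu\delta.
\end{equation}

\emph{Step 3: comparison of $A$ and $B$.}
We have $\sum d_ig_i=\sum G_k$ and $\sum d_ig_i^2=\sum G_k^2$. Quadratic polynomials therefore contribute equally to $A$ and $B$, and
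\[
A-B=\frac1{\sqrt N}\sum_{i,k}d_{ik}\big(\wt\psi(g_i)-\wt\psi(G_k)\big).
\]
Let $\phi$ be a component of $\wt\psi$, with Hermite coefficients $\phi_l$. The corresponding component of $\sqrt N(A-B)$ has second moment
\[
\sum_{l\ge3}\phi_l^2\Big(\sum_{i,j}d_id_j\kappa_{ij}^l+N-2\sum_{i,k}d_{ik}\ip{v_i}{e_k}^{l-2}\Big)
\le\eta\sum_{l\ge3}(l-2)\phi_l^2\le\eta\,\E\phi'(\zeta)^2.
\]
Here we used $\sum d_id_j\kappa_{ij}^l\le N=\sum d_{ik}$. Thus $\E|A-B|^2\le\eta\,\E\Psi^2/N$.

For the linear term we use symmetry. Let $H$ be a symmetric function of $G_1,\dots,G_N$ with $|H|\le1$. If $v_i\ne e_k$, write $v_i=e_k\cos\alpha+w\sin\alpha$, where $w\perp e_k$ is a unit vector and $0<\alpha<\pi$. Since $\ip{v_i}e=1$, we have $\ip we=\tan(\alpha/2)$. Put
\[
h(a)=\E\big[H\,\phi(G_k\cos a+\ip Gw\sin a)\big].
\]
By symmetry,
\[
h'(0)=\E[H\phi'(G_k)\ip Gw]=\ip we\,\E[H\phi'(G_1)G_2].
\]
These two expressions show that $|h'(0)|\le\min(1,\tan(\alpha/2))\E\Psi\le\alpha\,\E\Psi$. Also $|h''|\le\E(|\phi''(\zeta)|+|\zeta\phi'(\zeta)|)\le\E\Psi$. Hence
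\[
\big|\E[H(\phi(g_i)-\phi(G_k))]\big|\le C|v_i-e_k|^2\,\E\Psi.
\]
The components of $\nabla\omega(B)$ are symmetric functions of $G_1,\dots,G_N$. Expanding $\omega$ to second order at $B$, and using \eqref{eq:omega} and Lemma \ref{lem:1d}(c), we obtain
\begin{equation}\label{eq:step3}
\E\omega(A)-\E\omega(B)\le C\sigma^4N^{-2/5}\eta\,\E(\Psi+\Psi^2)\le N^{-1/3}\nu\delta.
\end{equation}

Combining \eqref{eq:step0}--\eqref{eq:step3} gives
\[
I(\cC)-I(\cO)\le-(c-2N^{-1/3})\nu\delta+2\sigma^2e^{-cN^{1/20}}.
\]
This is negative, because $\nu\delta\ge c\sigma^2\exp(-9\log^2N-N^{1/21})$.
\end{proof}

For smaller $\delta$, we estimate the part of the simplex that is cut off by the displaced normal.

\begin{lem}\label{lem:cut}
If $b\le2\log N$ and $0<\delta\le e^{-N^{1/21}}$, then $I(\cC)<I(\cO)$.
\end{lem}

\begin{proof}
Let $\cO$ be the orthant of the basis in Lemma \ref{lem:near}, and let $v=v_i$ be the vector found there. Put $\cO^-=\{y\in\cO:\ip yv<0\}$. We have
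\[
Z\subset(1+CN\delta)\big(T'\cap\{\ip x{u_i}\le1\}\big),
\]
and a dilation by $a\ge1$ multiplies $\gamma_n$ by at most $a^n$. By Lemma \ref{lem:weight} and $I(\cO)\le1$,
\[
I(\cC)\le e^{CN^2\delta}\big(I(\cO)-I(\cO^-)\big)\le e^{CN^2\delta-I(\cO^-)}I(\cO).
\]
It is enough to prove that
\begin{equation}\label{eq:cut}
I(\cO^-)\ge\varepsilon\,e^{-C(1+\mu)^6}.
\end{equation}
Indeed, the right side is at least $\sqrt\delta\,e^{-\log^7N}$, which exceeds $CN^2\delta$.

Let $a_k$ be the coordinates of $v$, with $a_1$ the largest. Then $\sum a_k=\sum a_k^2=1$, so $a_1>0$ and $w:=\sqrt{1-a_1^2}\ge\varepsilon/\sqrt2$. Put $\alpha=3/2$ if $a_1\le1/2$, and $\alpha=3/4$ otherwise. For $k\ge2$ let $\ell_k=1-\alpha a_k/w$. In both cases,
\[
\ell_k\ge\frac18,\qquad\sum_{k\ge2}(\ell_k-1)^2\le\frac94,\qquad\sum_{k\ge2}a_k\ell_k=1-a_1-\alpha w\le-\frac w6.
\]
Let $Y_k=S(G_k)$. The relative entropy of $(\ell_kY_k)_{k\ge2}$ with respect to $(Y_k)_{k\ge2}$ is
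\[
\sum_{k\ge2}\Big(\ell_k-1-\log\ell_k+\frac{\beta+\mu^2}2(\ell_k-1)^2\Big)\le C(1+\mu^2).
\]
By Gr\"unbaum's inequality (see \cite{LV}), a log-concave random variable is at most its mean with probability at least $\exp(-1)$. Hence $\sum_{k\ge2}a_k\ell_kY_k\le-\mu w/6$ with at least this probability. For probability measures $P,P'$ and an event $E$, the quantity $P'(E)\log(1/P(E))$ is at most $\log2$ plus the relative entropy of $P'$ with respect to $P$. Therefore
\[
\PP\Big(\sum_{k\ge2}a_kY_k\le-\frac{\mu w}6\Big)\ge e^{-C(1+\mu^2)}.
\]
The vector $B'=N^{-1/2}\sum_{k\ge2}\psi(G_k)$ is a conditional expectation of $B$, so it satisfies \eqref{eq:moments} and \eqref{eq:tail}. We may thus add the condition $|B'|\le C(1+\mu)^4$ to the last event, at the cost of halving the lower bound.

On $[0,\mu]$ we have $f\ge\lambda(b)e^{-1-\mu^2/2}$, since $b\mu>-1$. Also $\mu\lambda(b)\ge ce^{-\mu^2}$. Hence the independent event $Y_1<\mu w/6$ has probability at least $we^{-C(1+\mu^2)}$. When both events occur, $\sum a_kY_k<0$ and $|B|\le C(1+\mu)^4$. Then $L(B)\le C(1+\mu)^6$ by \eqref{eq:L}, and \eqref{eq:cut} follows.
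\end{proof}

It remains to treat large dilates, for which a second moment estimate is enough.

\begin{lem}\label{lem:large}
If $\delta>0$ and $t\ge\log N$, then $\gamma_n(tZ)<\gamma_n(tT)$.
\end{lem}

\begin{proof}
Let $H_i=\{x\in\R^n:\ip x{u_i}>t\}$. On $H_i\cap H_j$ we have $\ip x{u_i+u_j}>2t$. Since $\Phi(-at)\le e^{-(a^2-1)t^2/2}\Phi(-t)$ for $a\ge1$, and $\ip{u_i}{u_j}\le\kappa_{ij}$, it follows that
\[
\frac{\gamma_n(H_i\cap H_j)}{\Phi(-t)}\le e^{-t^2(1-\kappa_{ij})/4}\le(\kappa_{ij})_+^3+e^{-t^2/8}.
\]
For the second inequality, distinguish $\kappa_{ij}\ge1/2$ from $\kappa_{ij}<1/2$. Moreover, $\sum d_id_j(\kappa_{ij})_+^3\le N-\delta/2$. Applying the Cauchy--Schwarz inequality to $\sum d_i\mathbf 1_{H_i}$, we get
\[
1-\gamma_n(tZ)\ge\frac{N^2\,\Phi(-t)}{N-\delta/2+N^2e^{-t^2/8}}.
\]
If $\delta>2N^2e^{-t^2/8}$, this exceeds $N\Phi(-t)\ge1-\gamma_n(tT)$, as required.

Suppose that $\delta\le2N^2e^{-t^2/8}$. Take $T'$ and $i$ from Lemma \ref{lem:near}. Then
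\begin{align*}
\gamma_n(tZ)&\le\gamma_n\big((1+CN\delta)tT'\big)-\gamma_n(tT'\cap H_i)\\
&\le\gamma_n(tT)+CN^2\delta\,t\varphi(t)-\gamma_n(tT'\cap H_i).
\end{align*}
Let $w_k$ be the outer unit normals of $T'$ and $a_k=\ip{u_i}{w_k}$. Then $a_k\le1-\varepsilon^2/2$. At most one $a_k$ exceeds $3/4$, since $|w_k+w_l|\le\sqrt2$ for $k\ne l$.

The slab $t<\ip x{u_i}<t+\varepsilon/t$ has Gaussian measure at least $c\varepsilon\varphi(t)/t$. Conditioned on $\ip x{u_i}=s$ in this range, $\ip x{w_k}$ is normal with mean $sa_k$ and variance $1-a_k^2$. If $a_k\le3/4$, it exceeds $t$ with probability at most $e^{-ct^2}=o(1/N)$. If $a_k>3/4$, its variance is at least $\varepsilon^2/2$, so it is at most $t$ with probability at least $\Phi(-1)$. Consequently,
\[
\gamma_n(tT'\cap H_i)\ge\frac{c\sqrt\delta\,\varphi(t)}{Nt}.
\]
This exceeds $CN^2\delta\,t\varphi(t)$, because $N^3t^2\sqrt\delta\le2N^4t^2e^{-t^2/16}$ tends to zero uniformly for $t\ge\log N$.
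\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
If $\delta=0$, then $K$ is contained in the regular simplex $Z$, and equality in \eqref{eq:gauss} holds exactly when $K=Z$.

Let $\delta>0$ and $t>0$. If $t\ge\log N$, apply Lemma \ref{lem:large}. Otherwise, by Lemma \ref{lem:weight}, the height $\tau=t\sqrt{n/N}$ arises from some $b\le2\log N$. Lemmas \ref{lem:main} and \ref{lem:cut} then give $p_\cC(\tau)<p_\cO(\tau)$. In both cases,
\[
\gamma_n(tK)\le\gamma_n(tZ)<\gamma_n(tT).\qedhere
\]
\end{proof}

\section{Problems}

The error terms in Section \ref{sec:gauss} are small compared with the gain only when $n$ is large. We see no geometric reason for this restriction.

\begin{prob}
Does \eqref{eq:gauss} hold in every dimension?
\end{prob}

A positive answer would give \eqref{eq:dual} for all $q\le n$ and all $n$. For $q>n$ the density $|x|^{q-n}$ is not a Gaussian mixture, and Theorem \ref{thm:gauss} does not apply.

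\begin{prob}
Does \eqref{eq:dual} hold for $q>n$? Does Theorem \ref{thm:cube} hold for $q>n+2$?
\end{prob}

Both problems would be settled by a comparison on each centered sphere.

\begin{prob}
Among convex bodies in John's position, does $T$ maximize every rotation-invariant measure? Does $B_\infty^n$ do so among the origin-symmetric ones?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Ball89} K. Ball, \emph{Volumes of sections of cubes and related problems}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1376, Springer, 1989, 251--260.

\bibitem{Ball91} K. Ball, \emph{Volume ratios and a reverse isoperimetric inequality}, J. London Math. Soc. (2) \textbf{44} (1991), 351--359.

\bibitem{BarMW} F. Barthe, \emph{An extremal property of the mean width of the simplex}, Math. Ann. \textbf{310} (1998), 685--693.

\bibitem{BarInv} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998), 335--361.

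\bibitem{BFH} K. J. B\"or\"oczky, F. Fodor and D. Hug, \emph{Strengthened inequalities for the mean width and the $\ell$-norm}, arXiv:2001.10706.

\bibitem{BH} K. J. B\"or\"oczky and D. Hug, \emph{Isotropic measures, and stronger forms of the reverse isoperimetric inequality}, arXiv:1410.4697.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem{John} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, Studies and Essays Presented to R. Courant, Interscience, 1948, 187--204.

\bibitem{LV} L. Lov\'asz and S. Vempala, \emph{The geometry of logconcave functions and sampling algorithms}, Random Structures Algorithms \textbf{30} (2007), 307--358.

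\bibitem{Lut} E. Lutwak, \emph{Dual mixed volumes}, Pacific J. Math. \textbf{58} (1975), 531--538.

\bibitem{LYZ} E. Lutwak, D. Yang and G. Zhang, \emph{Volume inequalities for isotropic measures}, Amer. J. Math. \textbf{129} (2007), 1711--1723.

\bibitem{Mul1} A. Mulgund, \emph{Stochastic domination of Gaussian maxima: a resolution of the weak simplex conjecture}, arXiv:2607.14087.

\bibitem{Mul2} A. Mulgund, \emph{Stochastic domination of Gaussian maxima by the regular simplex}, arXiv:2609.28452.

\bibitem{Pis} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Probability and Analysis, Lecture Notes in Math. 1206, Springer, 1986, 167--241.

\bibitem{SZ} S. Sadovsky and G. Zhang, \emph{Brunn--Minkowski and reverse isoperimetric inequalities for dual quermassintegrals}, arXiv preprint, 2025.

\bibitem{Sam} M. R. Sampford, \emph{Some inequalities on Mill's ratio and related functions}, Ann. Math. Statist. \textbf{24} (1953), 130--132.

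\bibitem{SS} G. Schechtman and M. Schmuckenschl\"ager, \emph{A concentration inequality for harmonic measures on the sphere}, Geometric Aspects of Functional Analysis, Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995, 255--273.

\bibitem{Sch} M. Schmuckenschl\"ager, \emph{An extremal property of the regular simplex}, Convex Geometric Analysis, Math. Sci. Res. Inst. Publ. 34, Cambridge Univ. Press, 1999, 199--202.

\end{thebibliography}

\end{document}
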